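\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Sequential Twice-Universal Coding in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the optimal redundancy for tree sources can be reached by a sequential code that spends $O(1)$ amortized time per symbol. For an alphabet of constant size $\sigma$ and any depth $D\le(1-\eps)\log_\sigma n$, we give a randomized code that matches the individual-sequence bound of context-tree weighting up to $O(1)$ bits per leaf, in time $O(n)$ instead of $\Theta(nD)$. We also give a deterministic linear-time code whose redundancy on every sequence, against every fixed tree with $K$ leaves, is at most $\frac{(\sigma-1)K}{2}\log n+O(1)$.

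Both codes let the statistics of most contexts go out of date. They rely on a weighting rule that profits whenever its weights move quickly, and that spends this profit on making the weights move more slowly.
\end{abstract}

\section{Introduction}
A \emph{sequential code} reads a string $x_1x_2\cdots$ over an alphabet of size $\sigma$ and chooses a distribution $Q_t$ before it sees $x_t$. Its length after $n$ symbols, in nats, is $L(n)=-\sum_{t\le n}\ln Q_t(x_t)$. Arithmetic coding~\cite{RL79} turns these distributions into a one-pass compressor. The standard benchmark is the best \emph{tree model}, which selects the distribution of each symbol by following the preceding symbols down a tree. Against a tree with $K$ leaves, a redundancy of about $\frac{(\sigma-1)K}{2}\ln n$ is unavoidable even if the tree is known~\cite{Ris84,WMF94}. A code that reaches this bound for all trees at once is called \emph{twice-universal}~\cite{Rya84}. We prove that a code can be sequential and twice-universal and still run in linear time.

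\paragraph{Previous Work.}
The algorithm Context~\cite{WRF95} reaches the optimal redundancy in the mean, for strings drawn from a tree source. Context-tree weighting (CTW), due to Willems, Shtarkov, and Tjalkens~\cite{WST95}, reaches it on every individual string, for all trees of depth at most $D$. CTW updates a whole root-to-leaf path at each symbol and takes $\Theta(nD)$ time. The same holds for its relatives~\cite{HS97,VNHB12}, and the version with unbounded depth~\cite{Wil98} is also superlinear. One can save time by letting $D$ grow slowly, but this weakens the guarantee for deep trees and never gives linear time. Rissanen~\cite{Ris99} updated the model in batches and obtained the optimal mean redundancy with $O(n\log\log n)$ operations.

Linear time has been reached by codes that see the entire input first. Effros et al.~\cite{EVKV02} analyzed such codes based on the Burrows--Wheeler transform; their redundancy bounds have a larger leading constant. Baron and Bresler~\cite{BB04} gave a linear-time two-pass encoder with the optimal constant. Mart\'in, Seroussi, and Weinberger~\cite{MSW04} gave a two-pass twice-universal code with linear-time encoding and decoding. See~\cite{KB14} for parallel algorithms, including a discussion of the loss incurred when CTW runs on outdated statistics.

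To our knowledge, it has remained open whether a sequential code can reach the optimal redundancy in linear time, even in the mean. The obstacle is that every context on the current path may be the one that matters, and the leading constant leaves little room for outdated counts.

\paragraph{Our Result.}
We answer this question affirmatively, for individual sequences. We assume that $\sigma$ is constant and use a word RAM with multiplication and division. Words have $\Omega(\log n)$ bits, and in Theorem~\ref{thm:rand} also $\Omega(D)$ bits. Let $H_T(n)$ be the length of $x_1\cdots x_n$ under a tree $T$ whose leaf distributions are chosen with hindsight.

\begin{theorem}\label{thm:rand}
Fix $\eps\in(0,1)$. For every $D\ge1$ there is a randomized sequential code that processes the first $n$ symbols in $O(n+\sigma^{(1+\eps)D})$ expected time. For every input and every $\delta\in(0,1)$, with probability at least $1-\delta$,
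\[
L(n)\le H_T(n)+\frac{(\sigma-1)K}{2}\ln\Bigl(1+\frac nK\Bigr)+O(K)+\ln\frac1\delta
\]
holds simultaneously for all $n$ and all trees $T$ of depth at most $D$, where $K$ is the number of leaves of $T$. In particular, the expected time is $O(n)$ if $D\le(1-\eps)\log_\sigma n$.
\end{theorem}

\begin{theorem}\label{thm:det}
There is a deterministic sequential code that processes the first $n$ symbols in $O(n)$ time and has the following property. For every tree $T$ with $K$ leaves there is a constant $C_T$ such that, for every input and every $n\ge1$,
\[
L(n)\le H_T(n)+\frac{(\sigma-1)K}{2}\ln n+C_T .
\]
\end{theorem}

Neither code knows $n$ in advance. In Theorem~\ref{thm:rand}, the encoder and the decoder share their random bits, and the input does not depend on these bits. The time bounds are amortized, and the hidden constants are very large. We do not obtain an additive term $O(K)$ for trees of arbitrary depth, as the two-pass code of~\cite{MSW04} does.

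Section~\ref{sec:overview} outlines the construction. Sections~\ref{sec:ds}--\ref{sec:length} prove Theorem~\ref{thm:rand}, and Section~\ref{sec:det} proves Theorem~\ref{thm:det}. These sections use exact real arithmetic, which is removed in Section~\ref{sec:aux}.

\section{Extended Overview}\label{sec:overview}
\paragraph{Preliminaries.}
We fix an arbitrary letter as the value of $x_t$ for $t\le0$. A \emph{tree} is a finite $\sigma$-ary trie in which every internal node has $\sigma$ children. A tree $T$ with $K$ leaves has $|T|<2K$ nodes. At time $t$ we \emph{visit} the nodes on the path spelled by $x_{t-1}x_{t-2}\cdots$, and these nodes \emph{see} the symbol $x_t$. The \emph{empirical length} of a string $y$ is $\min_P\sum_i-\ln P(y_i)$, where $P$ ranges over distributions on the alphabet. Thus $H_T(n)$ is the sum of the empirical lengths of the strings seen by the leaves of $T$.

Suppose that a node $s$ has seen $n_s$ symbols, of which $n_{s,a}$ equal $a$. Its Krichevsky--Trofimov (KT) prediction is $p_s(a)=(n_{s,a}+\frac12)/(n_s+\frac\sigma2)$. The length accumulated by these predictions depends only on the counts:
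\begin{equation}\label{eq:kt}
A_s=\ln\frac{\Gamma(n_s+\sigma/2)}{\Gamma(\sigma/2)}-\sum_a\ln\frac{\Gamma(n_{s,a}+1/2)}{\Gamma(1/2)} .
\end{equation}
We use two known facts. First, $A_s$ exceeds the empirical length of the string seen by $s$ by at most $\frac{\sigma-1}{2}\ln(1+n_s)+O(1)$~\cite{KT81}. Second, a nonnegative supermartingale that starts at $1$ ever reaches $z$ with probability at most $1/z$ (Ville's inequality).

\paragraph{Blocks and Cached Predictions.}
As in CTW, every node mixes its own KT prediction with the prediction of its visited child. We cut the tree into \emph{blocks}, so that a root-to-leaf path meets $O(1)$ of them. A block keeps its statistics current only at its lower boundary. Everything else is cached and is recomputed in $O(N)$ time about once every $N$ visits, where $N$ exceeds the size of the block. The cache gives an approximation $\tilde f$ of the exact prediction $f$ in $O(1)$ time.

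\paragraph{Unbiased Corrections.}
On an individual string the errors of $\tilde f$ may add up. Therefore, with probability $1/N$, we compute $f$ and output $\tilde f+N(f-\tilde f)$. The output then has mean $f$, and we only pay for its variance. This kind of debiasing is common in Monte Carlo estimation; see, e.g.,~\cite{RG15}. Our weights move at most half as fast as Bayesian weights, which yields a surplus proportional to the variance of the mixed predictions. Saad and Blanchard~\cite{SB22} use such a second-order surplus to pay for sampling noise in prediction with limited advice, and we do the same.

\paragraph{Loud Visits.}
A single symbol may move a weight so far that the cache becomes useless. We call such a visit \emph{loud} and recompute the cache at once. To keep loud visits infrequent, we give every node a \emph{stiffness} $\rho$, which acts as an inverse learning rate. A loud visit yields a surplus of at least $N^{-O(1)}$ at some node, and we spend part of it on raising the stiffness of that node. After $N^{O(1)}$ raises, the node is too stiff to cause another loud visit. Data-dependent learning rates are a familiar way to reduce regret~\cite{REGK14}; here they reduce the running time.

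\paragraph{Removing Randomness.}
Between loud visits, $f$ is a very smooth function of the counts. For a tree of small depth, this lets us recover $f$ almost exactly from a constant number of table entries, and no random correction is needed.

\section{Data Structure for the Context Tree}\label{sec:ds}
\paragraph{Soft Minimum.}
For reals $A,B$ and a stiffness $\rho\ge4$, let
\[
G=B-A,\qquad S=\sqrt{G^2+\rho^2},\qquad \mu_\rho(A,B)=\frac{A+B-S}{2},\qquad w=\frac12\Bigl(1+\frac GS\Bigr).
\]
The function $\mu_\rho$ is a smoothing of the minimum that is well known in optimization~\cite{CH93}. It is concave, its gradient is $(w,1-w)$, and $\mu_\rho(A,B)\le\min(A,B)$. Raising $\rho$ by $v$ lowers $\mu_\rho$ by at most $v/2$. We call $w$ the \emph{weight} and $\theta=\ln\frac{w}{1-w}$ its \emph{logit}. Direct calculation gives
\begin{equation}\label{eq:logit}
w(1-w)=\frac{\rho^2}{4S^2},\qquad \frac{d\theta}{dG}=\frac2S\le\frac12,\qquad \Bigl|\frac{dS}{dG}\Bigr|\le1 .
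\end{equation}

\begin{lemma}\label{lem:soft}
If $A$ and $B$ change by $\Delta_A$ and $\Delta_B$, then the change $\lambda$ of $\mu_\rho(A,B)$ satisfies
\[
\lambda\le w\Delta_A+(1-w)\Delta_B\qquad\text{and}\qquad e^{-\lambda/2}\le we^{-\Delta_A/2}+(1-w)e^{-\Delta_B/2},
\]
where $w$ is the weight before the change.
\end{lemma}
\begin{proof}
The first inequality is concavity. For the second, write $\mu_\rho=B-\varphi(G)$ with $\varphi(G)=(G+S)/2$, so that $\varphi'(G)=w$. Let $\chi(v)=2\ln(we^{v/2}+1-w)$. The logit of $\chi'(v)$ is $\theta+v/2$. By~\eqref{eq:logit}, the logit of $\varphi'(G+v)$ lies between $\theta$ and $\theta+v/2$. Hence $\varphi'(G+v)\le\chi'(v)$ for $v\ge0$, and the reverse holds for $v\le0$. Integration gives $\varphi(G+v)-\varphi(G)\le\chi(v)$ for all $v$. The claim is the case $v=\Delta_B-\Delta_A$.
\end{proof}

\paragraph{Nodes.}
Phase $j\ge1$ consists of the times $2^{j-1}\le t<2^j$. During phase $j$ the \emph{working tree} is the complete tree of depth $D_j$, where $1\le D_1\le D_2\le\cdots$. The counts of a node, and hence $A_s$, cover the symbols it has seen since it was created. Every node has a \emph{length} $L_s$. For a leaf, $L_s=A_s$. An internal node has a stiffness $\rho_s$, a constant $b_s$, and an \emph{offset} $\omega_s$, and it satisfies
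\begin{equation}\label{eq:inv}
L_s=\mu_{\rho_s}(A_s,B_s)+\omega_s,\qquad B_s=b_s+\sum_{v\text{ child of }s}L_v .
\end{equation}
The triple $(A_s,B_s,\rho_s)$ defines $G_s$, $S_s$, and $w_s$ as above.

We start with a single leaf, and we deepen the tree at the beginning of a phase. To expand a leaf $s$, we give it children with zero counts and set $b_s=A_s$, $\rho_s=4$, and $\omega_s=2$. This does not change $L_s$. By convention, $\omega_s=2$ also for nodes that are not internal yet.

\begin{lemma}\label{lem:unroll}
If $T$ is contained in the working tree after $n$ symbols, then the length of the root is at most
\[
H_T(n)+\frac{(\sigma-1)K}{2}\ln\Bigl(1+\frac nK\Bigr)+O(K)+\sum_{s\in T}\omega_s+\sum_{s\text{ internal in }T}b_s .
\]
\end{lemma}
\begin{proof}
Use $L_s\le B_s+\omega_s$ at the internal nodes of $T$ and $L_s\le A_s+\omega_s$ at its leaves. Then apply the KT bound to each leaf. Omitting the symbols that precede the creation of a leaf cannot increase its empirical length. Finally, $\sum_s\ln(1+n_s)\le K\ln(1+n/K)$ by concavity.
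\end{proof}

\paragraph{Blocks.}
Each phase has a block height $h\le D_j$ with $\lceil D_j/h\rceil\le c$, where $c$ is a constant. The internal nodes whose depth is a multiple of $h$ are \emph{heads}. A \emph{block} consists of a head and of all internal nodes whose nearest head ancestor it is. The children of its lowest nodes are its \emph{exits}. An exit is either a leaf or the head of another block. The remaining parameters of phase $j$ are
\begin{equation}\label{eq:N}
\ell=\ln\bigl(2^c(2^{j+1}+\sigma)\bigr)\qquad\text{and a power of two}\qquad N\ge64\,\sigma^{h+1}h^2\ell .
\end{equation}
Note that $\ell\ge2$ and $N\ge100j$.

Every visited leaf or head $u$ outputs a distribution $Q_u$, and $L_u$ grows by $-\ln Q_u(x_t)$. A leaf outputs its KT prediction. The output of a head is defined in the next section, and its offset changes so that~\eqref{eq:inv} stays true. At all other nodes the offset is fixed during the phase, and~\eqref{eq:inv} defines $L_s$. The code uses the output of the root, so the length of the root is $L(n)$.

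When a phase ends, we bring all values up to date, deepen the tree if necessary, and form the new blocks. No length, stiffness, or offset changes at that moment.

\section{Blocks: Processing a Symbol}\label{sec:process}
The visited blocks compute their outputs from the bottom up. Consider one of them. Let $s_0,\ldots,s_{k-1}$ be its visited nodes, starting at the head, and let $u=s_k$ be the visited exit. Unless stated otherwise, all values are taken just before the new symbol $x=x_t$ is processed.

\paragraph{Exact Prediction.}
For $i<k$, let $p_i$ and $w_i$ be the KT prediction and the weight of $s_i$. Let $p_k=Q_u$ and $w_k=1$. For $i\le l\le k$, put $\pi_{i,l}=w_l\prod_{i\le m<l}(1-w_m)$; for fixed $i$, these numbers sum to $1$. We define the following functions of a symbol:
\[
f_i=\sum_{l\ge i}\pi_{i,l}\,p_l,\qquad
g_i=\Bigl(\sum_{l\ge i}\pi_{i,l}\sqrt{p_l}\Bigr)^2,\qquad
U_i=\sum_{l>i}\pi_{i+1,l}\bigl(\sqrt{p_l/p_i}-1\bigr)^2 .
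\]
The \emph{exact prediction} is $f=f_0$. We also write $g=g_0$ and $V=1-g/f$. The difference $f_i-g_i$ is the variance of $\sqrt{p_l}$ under $\pi_{i,\cdot}$, so $0\le V\le1$. The quantity $V$ measures the surplus of the visit, and $U_i$ controls the movement of $w_i$.

\paragraph{The Cache.}
We keep the counts and lengths of all exits current. The counts of an internal node are the sums of the counts of its children, plus the counts it had when it was expanded. Hence~\eqref{eq:kt} and~\eqref{eq:inv} let us compute all KT predictions and weights of a block from its exits. A \emph{refresh} does this and stores the results. Every block is refreshed when a phase begins.

A tilde marks a value stored at the last refresh. We obtain $\tilde\pi$, $\tilde f$, and $\tilde U_i$ from the formulas above by using $\tilde w_i$ and $\tilde p_i$ for $i<k$, together with the \emph{current} output $\tilde p_k=Q_u$. A node is \emph{sensitive} if $\tilde S_s\le N^4$. A visit is
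\begin{itemize}
\item \emph{rare} if $n_{u,x}<N^6$;
\item \emph{loud} if the sum of $\tilde U_i(x)$ over the sensitive nodes $s_i$, $i<k$, exceeds $N^{-8}$;
\item \emph{quiet} if it is neither rare nor loud.
\end{itemize}
For a fixed exit $u$ and symbol $a$, the value $\tilde f(a)$ is an affine function of $Q_u(a)$, and the sum in the loudness test is a quadratic polynomial in $\sqrt{Q_u(a)}$. A refresh stores the coefficients for all pairs $(u,a)$. It takes $O(\sigma^{h+1}h^2)=O(N)$ time. Afterwards, we can compute $\tilde f$ and classify a visit in $O(1)$ time. Fig.~\ref{fig:visit} gives the full procedure.

\begin{figure}[t]
\centering
\fbox{\begin{tabular}{r@{\quad}l}
1: & $Q\leftarrow\tilde f$\\
2: & \textbf{with probability} $1/N$\\
3: & \qquad compute $f$ without changing the cache; $Q\leftarrow\tilde f+N(f-\tilde f)$\\
4: & output $Q_{s_0}=Q$ and wait for the symbol $x$\\
5: & classify the visit; then increment $n_{u,x}$ and add $-\ln Q_u(x)$ to $L_u$\\
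6: & \textbf{if} the visit is loud\\
7: & \qquad choose the sensitive $s_i$ with the largest $\tilde U_i(x)$; $\rho_{s_i}\leftarrow\rho_{s_i}+N^{-18}$\\
8: & \textbf{if} the visit is rare, or loud, or the $N$-th since the last refresh\\
9: & \qquad refresh the block
\end{tabular}}
\caption{One visit to a block. The coins in line 2 are independent.}\label{fig:visit}
\end{figure}

\paragraph{Running Time.}
\begin{lemma}\label{lem:time}
Phase $j$ takes $O(2^j+\sigma^{D_j}N^{23})$ expected time. Apart from line 3, this bound holds in the worst case.
\end{lemma}
\begin{proof}
Each symbol causes at most $c$ visits to blocks. Line 3 takes $O(1)$ expected time per visit, and the refreshes after every $N$-th visit take $O(1)$ amortized time. A rare or loud visit takes $O(N)$ time. Each pair of an exit and a symbol causes at most $N^6$ rare visits. A node chosen in line 7 has $\rho_s\le\tilde S_s\le N^4$, so it is chosen at most $N^{22}$ times in the phase. There are $O(\sigma^{D_j})$ nodes, and setting up their blocks takes $O(\sigma^{D_j}N)$ time.
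\end{proof}

\section{Blocks: Accuracy of the Cache}\label{sec:cache}
In this section we assume that the exits of the block output distributions with all values at least $e^{-\ell}$. We justify this at the end of the section. We need the inequality
\begin{equation}\label{eq:elem}
|y|\le2\ell\,|e^{y/2}-1|\qquad\text{for }|y|\le\ell ,
\end{equation}
which follows from $e^v-1\ge v$ and $1-e^{-v}\ge v/(1+v)$ for $v\ge0$.

Let $\lambda_i$, for $i<k$, be the change of $\mu_\rho(A,B)$ at $s_i$ during a visit, and let $\lambda_k=-\ln p_k(x)$. At $s_i$, the value $A$ changes by $-\ln p_i(x)$ and the value $B$ changes by $\lambda_{i+1}$.

\begin{lemma}\label{lem:step}
Before any stiffness is raised in line 7, we have $e^{-\lambda_i}\le g_i(x)$ for all $i$, and for $i<k$ the value $G_{s_i}$ changes by at most $\min\bigl(\ell,\,2\ell\sqrt{U_i(x)}\bigr)$ in absolute value.
\end{lemma}
\begin{proof}
We omit the argument $x$. Lemma~\ref{lem:soft} and downward induction on $i$ give $-\ln g_i\le\lambda_i\le-\sum_l\pi_{i,l}\ln p_l$. The change of $G_{s_i}$ is $\lambda_{i+1}+\ln p_i$. With $y_l=\ln(p_l/p_i)\in[-\ell,\ell]$, it therefore lies between
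\[
-2\ln\sum_{l>i}\pi_{i+1,l}\,e^{y_l/2}\qquad\text{and}\qquad-\sum_{l>i}\pi_{i+1,l}\,y_l .
\]
Both ends are in $[-\ell,\ell]$. By Cauchy--Schwarz, $\sum_l\pi_{i+1,l}|e^{y_l/2}-1|\le\sqrt{U_i}$. So the lower end is at least $-2\sqrt{U_i}$, and by~\eqref{eq:elem} the upper end is at most $2\ell\sqrt{U_i}$.
\end{proof}

The visits completed since the last refresh are \emph{pending}. There are fewer than $N$ of them, and they are all quiet. Let $\kappa(a)=2N/\max(N^6,n_{u,a})\le2N^{-5}$.

\begin{lemma}\label{lem:stable}
At every visit, for all indices $i,l$ and all symbols $a$:
\begin{enumerate}
\item[(a)] $|\ln(\tilde p_i(a)/p_i(a))|\le\kappa(a)$;
\item[(b)] $|\ln(\tilde\pi_{i,l}/\pi_{i,l})|\le N^{-2}$;
\item[(c)] $U_i(a)^{1/2}\le2\tilde U_i(a)^{1/2}+4N^{-5}$ and $\tilde U_i(a)^{1/2}\le2U_i(a)^{1/2}+4N^{-5}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $s=s_i$ with $i<k$. If $n_{s,a}$ has changed since the refresh, then $\tilde n_{s,a}\ge N^6$, because the first visit that changed it was not rare. In this case the logarithm of the numerator of $p_s(a)$ has grown by at most $N/\tilde n_{s,a}\le2N/n_{s,a}\le\kappa(a)$. The same argument applies to $n_s$ and the denominator. Both changes are nonnegative, so their difference is at most $\kappa(a)$ in absolute value.

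Next we derive (c) from (a) and (b). The ratios $r=\sqrt{p_l/p_i}$ and $\tilde r=\sqrt{\tilde p_l/\tilde p_i}$ differ by a factor of at most $e^{\kappa}$, so $|r-1|\le e^\kappa|\tilde r-1|+e^\kappa-1$. By (b) and the triangle inequality for the weighted $2$-norm,
\[
U_i^{1/2}\le e^{N^{-2}/2}\bigl(e^\kappa\tilde U_i^{1/2}+e^\kappa-1\bigr)\le2\tilde U_i^{1/2}+2\kappa .
\]
The other direction is symmetric.

We prove (b) by induction on the number of pending visits. Thus (c) held at each of them. Consider a pending visit and a node on its path. If the node is sensitive, then quietness and (c) give $U^{1/2}\le3N^{-4}$. By Lemma~\ref{lem:step} and~\eqref{eq:logit}, its logit changed by at most $3\ell N^{-4}$. If the node is not sensitive, then $S\ge N^4-N\ell\ge N^4/2$ throughout the pending visits, and its logit changed by at most $4\ell N^{-4}$. In total, every logit has changed by at most $4\ell N^{-3}$, and so have $\ln w$ and $\ln(1-w)$. Each $\pi_{i,l}$ is a product of at most $h$ factors of the form $w$ or $1-w$, and $4h\ell\le N$.
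\end{proof}

The next lemma bounds the cost of the random correction in terms of the surplus $V$.

\begin{lemma}\label{lem:noise}
The output $Q$ is a distribution with $Q\ge f/2$. For every symbol $a$, the expectation over the coin in line 2 satisfies
\[
\E\,\frac{f(a)}{Q(a)}\le1+\frac{V(a)}2+16N\kappa(a)^2 .
\]
\end{lemma}
\begin{proof}
We omit the argument $a$ and write $\pi_l=\pi_{0,l}$. Let $d=\tilde f/f-1$. By Lemma~\ref{lem:stable}, $|d|\le2N^{-2}$. Since both $\pi$ and $\tilde\pi$ sum to $1$,
\[
\tilde f-f=\sum_l(\tilde\pi_l-\pi_l)(p_l-g)+\sum_l\tilde\pi_l(\tilde p_l-p_l).
\]
The second sum is at most $2\kappa f$ in absolute value. By Cauchy--Schwarz, the absolute value of the first is at most
\[
2N^{-2}\sum_l\pi_l\,\bigl|\sqrt{p_l}-\sqrt g\bigr|\,\bigl(\sqrt{p_l}+\sqrt g\bigr)\le2N^{-2}\sqrt{f-g}\,\sqrt{f+3g}\le4N^{-2}f\sqrt V .
\]
Hence $d^2\le32N^{-4}V+8\kappa^2$.

Let $\xi$ be the indicator that line 3 is executed. Then $Q/f=1+v$ with $v=d(1-N\xi)$. We have $|v|\le1/2$, $\E v=0$, and $\E v^2\le Nd^2$. So $Q\ge f/2$, and $Q$ sums to $1$ because $f$ and $\tilde f$ do. From $\frac1{1+v}=1-v+\frac{v^2}{1+v}$ we get $\E[f/Q]\le1+2Nd^2$, which implies the claim.
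\end{proof}

All KT predictions in phase $j$ are at least $1/(2^{j+1}+\sigma)$. By Lemma~\ref{lem:noise}, the smallest predicted probability drops by a factor of at most $2$ in each block. A path meets at most $c$ blocks, so the assumption of this section holds for all blocks, by induction from the bottom up.

\section{Code Length}\label{sec:length}
By Lemma~\ref{lem:unroll}, it remains to bound the offsets. We first show that raising a stiffness uses at most half of the surplus.

\begin{lemma}\label{lem:loud}
After every visit, including line 7, $e^{-\lambda_0}\le f(x)\,(1-V(x)/2)$.
\end{lemma}
\begin{proof}
We omit the argument $x$. The right-hand side equals $(f+g)/2$. If the visit is not loud, the claim follows from Lemma~\ref{lem:step}.

Otherwise, let $s_i$ be the node chosen in line 7. Then $\tilde U_i>N^{-8}/h$, and Lemma~\ref{lem:stable}(c) gives $U_i\ge N^{-8}/(16h)\ge N^{-9}$. Since $s_i$ is sensitive, $S_{s_i}\le N^4+N\ell\le2N^4$. Thus $w_i(1-w_i)\ge N^{-8}$ by~\eqref{eq:logit}. We have
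\[
f_i-g_i=\sum_{i\le l<m}\pi_{i,l}\pi_{i,m}\bigl(\sqrt{p_l}-\sqrt{p_m}\bigr)^2\ge w_i(1-w_i)\,p_iU_i ,
\]
where we kept only the terms with $l=i$. Also $g_i\le p_i(1+\sqrt{U_i})^2$. The function $U/(1+\sqrt U)^2$ is increasing, so $f_i/g_i\ge1+N^{-17}/4$. Consequently,
\[
\frac{1+\sqrt{f_i/g_i}}2\ge1+\frac{N^{-17}}{24}\ge\exp\bigl(N^{-18}/4\bigr).
\]
The raise lowers $\lambda_i$ by at most $N^{-18}/2$. By Lemma~\ref{lem:step}, afterwards $e^{-\lambda_i/2}\le(\sqrt{g_i}+\sqrt{f_i})/2$. Applying Lemma~\ref{lem:soft} to $s_{i-1},\ldots,s_0$ gives
\[
e^{-\lambda_0/2}\le\sum_{l<i}\pi_{0,l}\sqrt{p_l}+\Bigl(\sum_{l\ge i}\pi_{0,l}\Bigr)e^{-\lambda_i/2}.
\]
If $e^{-\lambda_i/2}$ is replaced by $\sqrt{g_i}$, the right-hand side equals $\sqrt g$. If it is replaced by $\sqrt{f_i}$, the right-hand side is at most $\sqrt f$, by concavity of the square root. Hence $e^{-\lambda_0/2}\le(\sqrt g+\sqrt f)/2$, and so $e^{-\lambda_0}\le(f+g)/2$.
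\end{proof}

\begin{lemma}\label{lem:offsets}
For every input, with probability at least $1-\delta$, the inequality $\sum_{s\in T}\omega_s\le4|T|+\ln(1/\delta)$ holds for all trees $T$ at all times.
\end{lemma}
\begin{proof}
Order the visits to blocks by time, and from the bottom up within one time step. A visit changes only the offset of its head, by $\Delta=-\ln Q(x)-\lambda_0$. The values $\lambda_0$, $f$, $V$, and $\kappa$ are determined by the input and the earlier coins. Conditioned on these coins, Lemmas~\ref{lem:noise} and~\ref{lem:loud} give
\[
\E\,e^{\Delta}\le\Bigl(1-\frac{V(x)}2\Bigr)\Bigl(1+\frac{V(x)}2+16N\kappa(x)^2\Bigr)\le\exp\bigl(16N\kappa(x)^2\bigr).
\]
We charge $16N\kappa(x)^2$ to the head. A block has at most $\sigma^{h+1}\le N/64$ pairs $(u,x)$, and visits with the same pair have distinct counts $n_{u,x}$. So the charge to one node in phase $j$ is at most
\[
16N\cdot4N^2\cdot\frac N{64}\sum_{m\ge0}\frac1{\max(N^6,m)^2}\le\frac3{N^2}\le\frac{3}{(100j)^2}.
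\]
Over all phases, a node is charged less than $1$.

Fix $T$. The exponential of $\sum_{s\in T}(\omega_s-2-\text{charge to }s)$ is a nonnegative supermartingale that starts at $1$. By Ville's inequality, this sum ever exceeds $|T|+\ln(1/\delta)$ with probability at most $\delta e^{-|T|}$. Trees have a prefix-free encoding with one bit per node, so $\sum_Te^{-|T|}\le1$. A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Let $D_j=D$ for all $j$, $h=\lceil\eps D/50\rceil$, and $c=\lceil50/\eps\rceil$. Let $N$ be the smallest value allowed by~\eqref{eq:N}. All nodes are created before the first symbol, so all $b_s$ are $0$. The bound on $L(n)$ follows from Lemmas~\ref{lem:unroll} and~\ref{lem:offsets}.

We have $N=O(\sigma^{\eps D/50}D^2j)$, and hence $N^{23}=O(\sigma^{\eps D/2}j^{23})$. By Lemma~\ref{lem:time}, the expected time is $O\bigl(n+\sigma^{(1+\eps/2)D}\log^{24}(2n)\bigr)$. If $\log^{24}(2n)\le\sigma^{\eps D/2}$, the second term is at most $\sigma^{(1+\eps)D}$. Otherwise it is polylogarithmic in $n$.
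\end{proof}

\section{Deterministic Predictions}\label{sec:det}
We now let the depth grow slowly and compute $f$ itself, up to a negligible error. Let $R=50$, and let $j_0$ be a sufficiently large constant. For $j<j_0$ we set $D_j=1$, output $f$ directly, and never raise a stiffness. For $j\ge j_0$, let $D_j$ be the largest $D$ with $(4\sigma^{D+1})^R\le j/25$. We use a single block, so $h=D_j$ and $c=1$, and we set $N=2^{\lceil j/25\rceil}$. Then~\eqref{eq:N} holds and $\sigma^{D_j}N^{23}=O(2^j)$. Lines 4--9 of Fig.~\ref{fig:visit} stay as they are, and we replace lines 1--3. No other block uses the output of this block, so Lemmas~\ref{lem:step}, \ref{lem:stable}, and~\ref{lem:loud} still hold.

\paragraph{Smoothness.}
A \emph{direction} is a pair of a leaf and a symbol; there are $M=\sigma^{D_j+1}$ of them. Between two refreshes, the weights and KT predictions depend only on the vector $y\in\mathbb Z^M$ of increments of the leaf counts. Formulas~\eqref{eq:kt} and~\eqref{eq:inv} extend them smoothly to real vectors $y\ge0$. Let $F(y)$ be the array of the exact predictions $f(a)$ for all leaves and symbols. Let $Y$ be the set of directions of the pending visits, and let $\Omega$ be the set of real vectors $y\ge0$ with support in $Y$ and $\|y\|_1\le N$. Put $\eta=N^{-3}$.

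\begin{lemma}\label{lem:smooth}
On $\Omega$, every partial derivative of $F$ of order $R$ in directions from $Y$ is at most $C\eta^R$ in absolute value, where $C$ is polynomial in $h$.
\end{lemma}
\begin{proof}
Fix a pending visit, with direction $\nu=(u,x)$ and path $s_0,\ldots,s_k$. Nodes off this path do not depend on $y_\nu$. For $s=s_l$, let
\[
\alpha_l=\partial_\nu A_s=\psi(n_s+\sigma/2)-\psi(n_{s,x}+1/2),
\]
where $\psi=\Gamma'/\Gamma$. Both arguments are at least $N^6$ on $\Omega$, as no pending visit is rare. Recall that $\psi(v)=\ln v+O(1/v)$ and $\psi^{(m)}(v)=O(v^{-m})$ for fixed $m\ge1$. Hence $\alpha_l=-\ln\tilde p_l(x)+O(N^{-5})$, where $\tilde p_l$ is the value used to classify the visit, and the derivatives of $\alpha_l$ of order $m\ge1$ are $O(\eta^{2m})$. The chain rule gives
\begin{equation}\label{eq:dG}
\partial_\nu G_{s_i}=\sum_{l>i}\pi_{i+1,l}\,(\alpha_l-\alpha_i).
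\end{equation}
We claim that, on $\Omega$,
\begin{equation}\label{eq:first}
\sum_{l>i}\pi_{i+1,l}\,|\alpha_l-\alpha_i|\le\eta\,S_{s_i}.
\end{equation}
Suppose first that $\pi\le2\tilde\pi$ on all paths and $S\ge\tilde S/2$ at all nodes. If $s_i$ is sensitive, then quietness and~\eqref{eq:elem} bound the left-hand side by $4\ell N^{-4}+O(N^{-5})\le\eta$. Otherwise it is at most $\ell+1\le\eta N^4/2$. So~\eqref{eq:first} holds under our supposition. By~\eqref{eq:logit}, the first derivatives of all logits and of all $\ln S_s$ are then at most $2\eta$. Along a segment from $0$ to a point of $\Omega$, these quantities change by at most $2N^{-2}$, and each $\ln\pi$ changes by at most $2hN^{-2}$. The supposition holds at $0$, so by continuity it never fails. This proves~\eqref{eq:first}.

Now we show by induction on $m=1,\ldots,R$ that
\[
|\partial^mG_s|\le C\eta^mS_s\qquad\text{and}\qquad|\partial^m\pi|\le C\eta^m\pi
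\]
for all nodes and all products $\pi$. Here $\partial^m$ is any derivative of order $m$ in directions from $Y$, and $C$ stands for varying factors polynomial in $h$. For $m=1$, the first bound follows from~\eqref{eq:dG} and~\eqref{eq:first}. Assume the first bound up to order $m$. As a function of $G$, the logit has $b$-th derivative $O(S^{-b})$, so $|\partial^m\theta|\le C\eta^m$ by the chain rule. As functions of $\theta$, both $\ln w$ and $\ln(1-w)$ have bounded derivatives of each positive order. So $|\partial^m\ln\pi|\le C\eta^m$, and the second bound follows up to order $m$.

To obtain the first bound for order $m+1$, differentiate~\eqref{eq:dG} $m$ times. The terms in which all derivatives fall on $\pi$ contribute at most $C\eta^{m+1}S_{s_i}$, by~\eqref{eq:first}. The terms with $b\ge1$ derivatives on $\alpha_l-\alpha_i$ contribute at most $C\eta^{m-b}\eta^{2b}\le C\eta^{m+1}$. This completes the induction.

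Finally, a KT prediction is either constant on $\Omega$, or its denominator is at least $N^6$ and its derivatives of order $m$ are $O(\eta^{2m})$. The lemma follows from $f=\sum_l\pi_{0,l}p_l$ and the product rule.
\end{proof}

\paragraph{Prediction Tables.}
\begin{lemma}\label{lem:tables}
In phase $j\ge j_0$, we can compute at every visit a distribution $Q$ with $|Q-f|\le2^{-3j}$. This takes $O(1)$ amortized time per visit and $O(N)$ time per refresh.
\end{lemma}
\begin{proof}
Let $m_0=1$ and $m_{i+1}=(2m_i)^{3M}$. These are powers of two, and $\log_2m_R\le(4M)^R$, so $m_R\le N$. Suppose that $q$ visits are pending. Let $q_i=m_i\lfloor q/m_i\rfloor$ for $i<R$, and let $q_R=0$. For $0\le i<R$, let $z_i$ be the count vector of the pending visits numbered $q_{i+1}+1,\ldots,q_i$. For a subset $I$ of $J=\{0,\ldots,R-1\}$, put $z_I=\sum_{i\in I}z_i$. We need $F(z_J)$.

The alternating sum $\sum_{I\subseteq J}(-1)^{R-|I|}F(z_I)$ is the integral over the unit cube of the mixed derivative of $F$ along $z_0,\ldots,z_{R-1}$. All points involved lie in $\Omega$. By Lemma~\ref{lem:smooth}, the sum is at most $C(N\eta)^R\le C2^{-4j}\le2^{-3j}$ in absolute value. Up to this error, $F(z_J)$ is therefore a signed sum of the values $F(z_I)$ with $I\ne J$. We let $Q$ be this signed sum at the current leaf. The signs add up to $1$ and $f>2^{-3j}$, so $Q$ is a distribution.

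For each $I\ne J$, fix an index $i\notin I$. Split $z_I$ into a slow part, with the indices above $i$, and a fast part, with the indices below $i$. The slow part changes only when $q$ becomes a multiple of $m_{i+1}$. All coordinates of the fast part are smaller than $m_i$. We keep a table of $F$ for the current slow part and all $m_i^M$ possible fast parts. Building it takes $O(m_i^MM^2)=O(m_{i+1})$ time. We rebuild it after every $m_{i+1}$ visits and at every refresh.

The table index is the fast part read as a number in base $m_i$. It is linear in the vectors $z_0,\ldots,z_{R-1}$. After a visit we add a unit vector to $z_0$, and then, for each $i<R-1$ in increasing order such that $m_{i+1}$ divides $q$, we add $z_i$ to $z_{i+1}$ and clear $z_i$. So the indices of all these vectors in all $R$ bases can be maintained in $O(1)$ time. The number of tables is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
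By Lemmas~\ref{lem:time} and~\ref{lem:tables}, phase $j$ takes $O(2^j)$ time. The root is the only head, so no other offset changes. We always have $e^{-\lambda_0}\le f(x)$. Hence a visit increases the offset of the root by at most $\ln(f(x)/Q(x))=O(2^{-2j})$, and this offset is bounded above by a constant.

Since $D_j\to\infty$, every tree $T$ is contained in the working tree from some time on, and this time does not depend on the input. Before that time, $L(n)$ is bounded by a constant that depends only on $T$. The values $b_s$ at the internal nodes of $T$ are bounded in the same way. From that time on, Lemma~\ref{lem:unroll} gives the stated bound.
\end{proof}

\section{Arithmetic and Auxiliary Tables}\label{sec:aux}
\paragraph{Addressing.}
The working tree is stored in an array. We keep the last $D_j$ symbols as one integer in base $\sigma$, so the visited node at any depth is found in $O(1)$ time.

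\paragraph{Elementary Functions.}
In phase $j$, let $P=2^jN$. We use fixed-point numbers with $O(\log P)$ bits, which fit into $O(1)$ words. To evaluate a logarithm or a square root with error $P^{-O(1)}$, we scale the argument into $[1,4)$ and use a Taylor polynomial of constant degree at the nearest of $\lceil P^{1/3}\rceil$ equally spaced, tabulated points. To evaluate~\eqref{eq:kt} at integer counts, we tabulate the prefix sums of $\ln(m+1/2)$ and $\ln(m+\sigma/2)$ for $m=O(2^j)$. These tables are built at the beginning of the phase in $O(2^j+N)$ time.

\paragraph{Rounding.}
Counts and stiffnesses are stored exactly. The lengths of heads, the offsets of the other nodes, and the values $b_s$ are stored in fixed point. In the analysis, we regard all remaining quantities as exact functions of the stored ones.

The function $\mu_\rho$ is $1$-Lipschitz in the maximum norm, the weight is $1$-Lipschitz in $G$, and all predictions are at least $e^{-\ell}\ge P^{-O(1)}$. So, for any constant $\gamma$, $O(\log P)$ bits suffice to evaluate every quantity that we use with absolute error $P^{-\gamma}$. We adjust one entry of each output so that it sums to $1$. The rounded output of a head is the distribution $Q_u$ used by the block above it.

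Rounding has two effects. First, it perturbs the tests for sensitive nodes and loud visits, and each $\lambda_i$, by $O(P^{-\gamma})$. For large $\gamma$ this is covered by the slack in Lemmas~\ref{lem:time}, \ref{lem:stable}, \ref{lem:loud}, and~\ref{lem:smooth}, except for a factor $1+O(P^{-\gamma})$ in the conclusion of Lemma~\ref{lem:loud}. Second, this factor and the rounding of outputs and stored values add $O(e^\ell NP^{-\gamma})$ to an offset at each visit and at each change of phase. For large $\gamma$, these terms sum to $O(1)$ per node over all phases. They are absorbed by the terms $O(K)$ and $C_T$, so both theorems hold on the word RAM.

\end{document}
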